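# A short proof of the classification of quadratic systems near infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlomiuk and Vulpe proved that quadratic systems with finitely many singular points have forty phase portraits near infinity. They separated the portraits by an integer-valued invariant and characterized each one, with its multiplicities and indices, by affinely invariant polynomial conditions. We prove the whole theorem directly from textbook facts. Every computation can be done by hand.

## 1. Introduction

Let $x'=p(x,y)$, $y'=q(x,y)$ be a real quadratic system with homogeneous parts $p_i,q_i$. Put $C_i=yp_i-xq_i$ and $F_2=(p_2,q_2)$. Throughout, **$p$ and $q$ are coprime and $C_2\not\equiv0$**.

**Previous results.** Reyn and Kooij [RK] found the local portraits of a single singular point at infinity. Nikolaev and Vulpe [NV] classified neighbourhoods of the whole equator. Schlomiuk and Vulpe [SV, Theorem 7.1] corrected that classification and gave the theorem considered here. Their proof imports the portraits and their conditions from [NV], classifies the multiplicities separately, and then translates and simplifies the conditions. Artés, Llibre, Schlomiuk and Vulpe [ALSV] later obtained a finer geometric classification, with a much longer proof. I know of no shorter route to the theorem than these.

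**What is new.** The theorem is that of [SV], with some misprints corrected. The proof is new and uses none of the classifications above. It rests on three observations.

1. The sectors at a point of the equator can be read from the ordered list of orbits tending to it. Nothing has to be blown down.
2. A system with a non-elementary point at infinity is affine in $y$, in suitable coordinates. Either it is a scalar linear equation, and one sign rule gives all its portraits (Lemma 3), or the single substitution $u=y/x^2$ does so. One remaining subcase needs only an inequality.
3. The comitants $\mu_i$ are the coefficients of one resultant, and the recurring sign of $\mu_3K_1$ is the index of the only finite singular point (Lemma 2).

We need no iterated blow-ups, no classification of nilpotent points and no computer algebra. The classification of multiplicities [SV, Theorem 5.1] comes out at the same time.

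Several ingredients are borrowed. The $\mu_i$ and their relation to multiplicities go back to Baltag and Vulpe [BV]. Normal forms like ours appear in [GSL]. The substitution $u=y/x^2$ is a Poincaré–Lyapunov chart, as used for Liénard equations in [DH]. Gluing equivalences sector by sector is classical; see [DOP] for its use at infinity.

## 2. The theorem

### Portraits

Two systems are *equivalent near infinity* if a homeomorphism between neighbourhoods of the equator in the closed Poincaré disc maps orbit arcs to orbit arcs, preserving or reversing time.

At a singular point of the equator, list counterclockwise its hyperbolic (H), parabolic (P) and elliptic (E) sectors in the disc. Merge adjacent P's and delete every P adjacent to an E. This is the *word* of the point. The *portrait* is the cyclic sequence of words, up to rotation and reflection. A reflection also reverses each word. We use these sequences in place of drawings.

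The invariant $\mathcal J=(O,N_{hsect},N^{f\infty a}_{hsect})$ of [SV] is read from the portrait:

- $O$ is the sequence of word lengths, up to rotation and reflection.
- $N_{hsect}$ is the number of H's.
- $N^{f\infty a}_{hsect}$ counts two kinds of ordered pairs of H's: those consecutive in one word, and those that are both first or both last in antipodal words.

**Table 1.** The numbering is that of [SV, Table 3]. Brackets give $N_{hsect}$ and, where needed, $N^{f\infty a}_{hsect}$.

| $O$ | Portraits |
|---|---|
| 111111 | **1** P,P,P,P,P,P [0] |
| 211111 | **2** HH,P,P,P,P,P [2] |
| 221111 | **3** HH,HH,P,P,P,P [4] |
| 212111 | **4** HH,P,HH,P,P,P [4] |
| 211211 | **5** HH,P,P,HH,P,P [4] |
| 221121 | **6** HH,HH,P,P,HH,P [6] |
| 221221 | **7** HH,HH,P,HH,HH,P [8] |
| 1111 | **8** H,P,H,P [2]; **9** H,P,E,P [1]; **10** E,P,E,P [0] |
| 2111 | **11** H,HH,E,P [3]; **12** E,HH,E,P [2; 2,0]; **13** HP,P,H,P [2; 0,2]; **14** HP,P,E,P [1] |
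| 2211 | **15** HP,HH,E,P [3] |
| 2121 | **16** H,HH,E,HH [5]; **17** E,HH,E,HH [4]; **18** HP,P,HP,P [2; 0,2]; **19** HP,P,PH,P [2; 0,0] |
| 2221 | **20** HP,HH,HP,P [4; 2,2]; **21** HP,HH,PH,P [4; 2,0] |
| 2222 | **22** HP,HH,HP,HH [6] |
| 3111 | **23** HHH,P,H,P [4]; **24** HHH,P,E,P [3] |
| 3121 | **25** HHH,P,HP,P [4] |
| 3212 | **26** PHP,HH,E,HH [5] |
| 3131 | **27** HHH,P,HHH,P [6]; **28** PHP,P,PHP,P [2] |
| 3232 | **29** PHP,HH,PHP,HH [6] |
| 11 | **30** P,P [0] |
| 21 | **31** HH,P [2]; **32** HE,P [1]; **33** EE,P [0] |
| 22 | **34** HH,HH [4]; **35** HH,EE [2; 2,0]; **36** HE,HE [2; 0,2] |
| 31 | **37** HHP,P [2; 2,0]; **38** HPH,P [2; 0,0] |
| 32 | **39** HHP,HE [3] |
| 33 | **40** HHP,HHP [4] |

### Comitants

Write $\{f,g\}=f_xg_y-f_yg_x$ and $(f,g)^{(2)}=f_{xx}g_{yy}-2f_{xy}g_{xy}+f_{yy}g_{xx}$. Define
$$\eta=\operatorname{Disc}C_2,\quad M=2\operatorname{Hess}C_2,\quad K=\{p_2,q_2\},\quad H=-\operatorname{Disc}(\alpha p_2+\beta q_2)\big|_{\alpha=y,\,\beta=-x},$$
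$$L=4K+8H-M,\quad N=K+H,\quad R=L+8K,\quad K_1=p_1q_2-p_2q_1.$$
Put $D_i=\partial_xp_i+\partial_yq_i$, $\xi=M-2K$, and
$$J_1=\{C_0,D_2\},\quad J_2=\{C_0,C_2\},\quad J_3=\operatorname{Disc}C_1,\quad J_4=\{C_1,D_2\}.$$
Then define
$$\kappa=(M,K)^{(2)},\qquad \kappa_1=(M,C_1)^{(2)},\qquad \kappa_2=-J_1,$$
$$K_2=4\{J_2,\xi\}+3\{C_1,\xi\}D_1-\xi(16J_1+3J_3+3D_1^2),$$
$$K_3=2C_2^2(2J_1-3J_3)+C_2(3C_0K-2C_1J_4)+2K_1(3K_1-C_1D_2).$$

Let $\hat p,\hat q$ be the homogenizations of $p,q$ of degree two in $X,Y,Z$. Define
$$\sum_{i=0}^4\mu_i(x,y)s^i=\operatorname{Res}_{X,Y}(\hat p,\hat q),\quad\text{after substituting } Z=s(xY-yX).\tag{1}$$
This is the definition $\mu_i=\mathcal L^i\mu_0/i!$ of [SV], because their derivation $\mathcal L$ generates the substitution $Z\mapsto Z+s(xY-yX)$.

Let **$m$ be the least $i$ with $\mu_i\not\equiv0$**. For a form $U$, the condition $U>0$ means that $U$ is nonzero and nowhere negative.

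The points at infinity are the roots $w$ of $C_2$. The divisor $\mathcal D_S$ attaches to each the triple $(i,n,j)$, where $i$ is its multiplicity as a root, $n=I_w(\hat p,\hat q)$ is the intersection number, and $j$ is its index ($0$ if $w$ is not real). For real points write $\mathsf n_k=(1,k,1)$, $\mathsf s_k=(1,k,-1)$ and $\mathsf o_k=(1,k,0)$. For non-real points write $\mathsf c_k=(1,k,0)$. A subscript $0$ is omitted.

**Table 2.** Alternatives separated by a slash correspond in order.

| $m$ | Conditions | $\mathcal D_S$ | Portrait |
|---|---|---|---|
| | **Block A: $\eta>0$** | | |
| 0 | $\mu_0>0$ | $\mathsf{n\,n\,s}$ | 5 |
| 0,2 | $\mu_m<0$; $\kappa>0$ / $<0$ | $\mathsf n_m\mathsf{n\,n}$ / $\mathsf s_m\mathsf{n\,s}$ | 1 / 7 |
| 2,4 | $\mu_m>0$; $\kappa>0$ / $<0$ | $\mathsf s_m\mathsf{n\,n}$ / $\mathsf n_m\mathsf{n\,s}$ | 5 |
| 1,3 | $\kappa>0$ / $<0$ | $\mathsf o_m\mathsf{n\,n}$ / $\mathsf o_m\mathsf{n\,s}$ | 2 / 6 |
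| 2,4 | $\kappa=0$, $K_1\ne0$; $\mu_mL<0$ / $>0$ | $\mathsf o_{m-1}\mathsf o_1\mathsf n$ | 3 / 4 |
| 3 | $\kappa=0$; $\mu_3K_1<0$ / $>0$ | $\mathsf n_2\mathsf o_1\mathsf n$ / $\mathsf s_2\mathsf o_1\mathsf n$ | 2 / 6 |
| 4 | $\kappa=K_1=0$ | $\mathsf n_2\mathsf s_2\mathsf n$ | 5 |
| | **Block B: $\eta<0$** | | |
| 0,2,4 | ($m=0$ or $\kappa\ne0$), $\mu_m>0$ | $\mathsf n_m\mathsf{c\,c}$ | 30 |
| 0,2 | ($m=0$ or $\kappa\ne0$), $\mu_m<0$ | $\mathsf s_m\mathsf{c\,c}$ | 34 |
| 1,3 | | $\mathsf o_m\mathsf{c\,c}$ | 31 |
| 2,4 | $\kappa=0$ | $\mathsf n\,\mathsf c_{m/2}\mathsf c_{m/2}$ | 30 |
| | **Block C: $\eta=0$, $M\ne0$, ($m=0$ or $\kappa\ne0$)** | | |
| 0,2,4 | $\mu_m>0$ | $(2,0,0)\,\mathsf n_m$ | 18 |
| 0,2 | $\mu_m<0$ | $(2,0,0)\,\mathsf s_m$ | 22 |
| 1,3 | | $(2,0,0)\,\mathsf o_m$ | 20 |
| | **Block D: $\eta=\kappa=\kappa_1=0$, $M\ne0$** | | |
| 2 | $L>0$, $\mu_2>0$; $K_2<0$ / $\ge0$ | $(2,2,0)\,\mathsf n$ | 8 / 19 |
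| 2 | $L>0$, $\mu_2<0$; $K<0$ / $>0$ | $(2,2,2)\,\mathsf n$ / $(2,2,-2)\,\mathsf n$ | 10 / 27 |
| 2,4 | $L<0$, $\mu_m>0$ | $(2,m,2)\,\mathsf s$ | 17 |
| 2 | $L<0$, $\mu_2<0$ | $(2,2,0)\,\mathsf s$ | 29 |
| 3 | $L>0$; $K<0$ / $>0$ | $(2,3,1)\,\mathsf n$ / $(2,3,-1)\,\mathsf n$ | 14 / 25 |
| 3 | $L<0$ | $(2,3,1)\,\mathsf s$ | 26 |
| 4 | $L\ne0$, $\mu_4<0$ | $(2,4,0)\,\mathsf n$ | 24 |
| 4 | $L>0$, $\mu_4>0$, $K=0$; $K_2<0$ / $\ge0$ | $(2,4,0)\,\mathsf n$ | 8 / 18 |
| 4 | $L>0$, $\mu_4>0$, $K\ne0$; $R<0$ / $\ge0$ | $(2,4,0)\,\mathsf n$ | 28 / 18 |
| 3 | $L=0$; $\mu_3K_1<0$ / $>0$ | $(2,2,2)\,\mathsf o_1$ / $(2,2,0)\,\mathsf o_1$ | 12 / 21 |
| 4 | $L=0$, $K_1\ne0$ | $(2,3,1)\,\mathsf o_1$ | 15 |
| 4 | $L=K_1=0$; $\kappa_2<0$ / $>0$ | $(2,2,0)\,\mathsf n_2$ / $(2,2,2)\,\mathsf s_2$ | 8 / 17 |
| | **Block E: $\eta=\kappa=0$, $M\ne0$, $\kappa_1\ne0$** | | |
| 1 | $L>0$; $K<0$ / $>0$ | $(2,1,1)\,\mathsf n$ / $(2,1,-1)\,\mathsf n$ | 9 / 23 |
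| 1 | $L<0$; $N\le0$ / $>0$ | $(2,1,1)\,\mathsf s$ | 16 / 26 |
| 2,4 | $L\ne0$ | $(2,m,0)\,\mathsf n$ | 13 |
| 3 | $L\ne0$; $\mu_3K_1<0$ / $>0$ | $(2,3,1)\,\mathsf n$ / $(2,3,-1)\,\mathsf n$ | 9 / 23 |
| 2,4 | $L=0$ | $(2,1,1)\,\mathsf o_{m-1}$ | 11 |
| 3 | $L=0$; $\mu_3K_1<0$ / $>0$ | $(2,1,1)\,\mathsf n_2$ / $(2,1,1)\,\mathsf s_2$ | 9 / 16 |
| | **Block F: $M=0$** | | |
| 0 | $\mu_0>0$ / $<0$ | $(3,0,1)$ / $(3,0,-1)$ | 30 / 34 |
| 1 | | $(3,1,0)$ | 37 |
| 2 | $\mu_2<0$ | $(3,2,-1)$ | 40 |
| 2 | $\mu_2>0$, $K=0$ | $(3,2,1)$ | 30 |
| 2 | $\mu_2>0$, $K\ne0$; $K_2<0$ / $\ge0$ | $(3,2,1)$ | 30 / 32 |
| 3 | $K\ne0$; $K_3>0$ / $<0$ | $(3,3,0)$ | 37 / 39 |
| 3 | $K=0$, $\mu_3K_1<0$ | $(3,3,2)$ | 33 |
| 3 | $K=0$, $\mu_3K_1>0$; $K_3\ge0$ / $<0$ | $(3,3,0)$ | 31 / 38 |
| 4 | $\mu_4<0$ | $(3,4,1)$ | 35 |
| 4 | $\mu_4>0$, $K_3\ge0$ | $(3,4,1)$ | 30 |
| 4 | $\mu_4>0$, $K_3<0$; $K=0$ / $\ne0$ | $(3,4,1)$ | 32 / 36 |

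> **Theorem.**
> **A.** There are exactly forty classes of systems up to equivalence near infinity, namely those of Table 1. The affine invariant $\mathcal J$ distinguishes them.
>
> **B.** Table 2 lists exactly the possible pairs of a portrait and a divisor $\mathcal D_S$, with necessary and sufficient conditions for each. The conditions are invariant under affine changes and time rescaling.

**Comparison with [SV], arXiv version.** Table 2 is Table 4 of [SV], regrouped. The conditions differ only by the following implications, which appear in the proof:

- $m=4$ and $\kappa\ne0$ force $\mu_4>0$.
- $\eta>0$, $\kappa=0$ and $m=2$ force $K_1\ne0$.
- When $\eta=\kappa=0\ne M$, we have $\kappa_1\ne0$ if $m=1$, or if $m=2$ and $L=0$.

The following misprints are corrected above.

- $L$ is printed there as $2K-4H-M$, and $K_3$ with $+C_1D_2$. Those formulas do not give the values used in the proofs of [SV]. Ours do, up to positive factors.
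- Two divisors each for portraits 2, 6, 13 and 22 contradict Bézout's theorem or the index formulas (T3) below.
- The pair $(0,1)$ for portrait 18 should be $(0,2)$, in the convention of the other entries.

## 3. Tools

### Topology

We use three standard facts about analytic vector fields; see [ALGM] and [DLA, Chapters 1–3, 6].

**(T1) Sectors.** A small half-neighbourhood of an isolated singular point on the equator is a finite union of sectors, each equivalent to the usual model. The word and the direction of time determine it up to local equivalence.

An *end* at such a point is the germ of a half-orbit tending to it. Its *sign* is $+$ if it arrives and $-$ if it leaves. The ends are linearly ordered, and the first and last lie on the equator. Split them into maximal blocks of constant sign. The three models give the following rule.

*Between consecutive blocks there is an H if the blocks have extreme elements facing each other, and an E otherwise. A block with more than one element gives a P, unless it is next to an E.*

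Indeed, a hyperbolic sector has no end between its two separatrices, whereas an elliptic sector has no innermost loop.

**(T2) Elementary points.** Let the origin be an isolated singular point of $\dot v=V(v,z)$, $\dot z=-zW(v,z)$.

(a) Suppose $\lambda=V_v(0,0)\ne0$, and let $\gamma z^n$ be the leading term of $W$ on the curve $V=0$. Each half-plane $\pm z>0$ has word P if $\lambda\gamma z^n<0$ there, and HH otherwise.

(b) Suppose $W(0,0)\ne0$. If $V(v,0)$ has odd order, the point is a node (P,P) or a saddle (HH,HH). If the order is even, it is a saddle-node (HP,HP).

We also use the usual tangent directions of orbits at these points. In the chart $(x,y)=(v/z,1/z)$ we have $V=\hat p-v\hat q$ and $W=\hat q$, evaluated at $(v,1,z)$. Thus $n=I_w(\hat p,\hat q)$ in (a). The chart $(x,y)=(1/z,v/z)$ is symmetric.

**(T3) Indices.** Bendixson's formula is $j=1+(\#\mathrm E-\#\mathrm H)/2$, counting letters in both antipodal words. So the words determine all indices in Table 2. The Poincaré–Hopf formula is
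$$\textstyle\sum_w j(w)=1-\delta,$$
where $\delta$ is the degree of $(p,q)$ on a large circle. It is the sum of the finite indices. Hence it has the parity of the number of finite complex singular points, counted with multiplicity.

**Lemma 1.** *Two systems are equivalent near infinity if and only if they have the same portrait.*

*Proof.* An equivalence preserves the ordered, signed ends, up to reflection and time reversal. So it preserves the portrait.

Conversely, reflect and reverse time so that the words and the directions on the equator agree. Choose local equivalences by (T1). On each open arc of the equator, the two adjacent local equivalences induce two germs of maps between transversals. We make these germs agree.

After shrinking neighbourhoods, every sector bordering the equator is P or H. Model P by a sector with radial orbits. Model H by $[-1,1]\times[0,1]$ with horizontal orbits and singular point $(0,0)$. The maps $(r,\theta)\mapsto(r,\phi(\theta))$ and $(s,t)\mapsto(s,\phi(t))$ change the germ on a transversal arbitrarily, and extend by the identity to the other sectors. The germs on the two sides of a point can be changed independently unless its word is H.

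Some word is not H, because the flow $\theta'=-C_2(\cos\theta,\sin\theta)$ on the equator changes direction. Start at that point and go round, matching the germs arc by arc. The last arc is matched using the free side of the starting point.

In a flow box along each arc, join the two local maps by linear interpolation along orbits. The result is a local homeomorphism along the equator and is injective on it. Hence it is an equivalence near the equator. ∎

### Algebra

For a binary cubic, $\eta>0$ means three distinct real roots, and then $M$ is negative definite. If $\eta<0$ there is one real root and two non-real roots. If $\eta=0\ne M$ there is a double root, and if $M=0$ a triple root. We also use the classical identity $\operatorname{Disc}K=16\mu_0$.

The polynomials of Section 2 are $GL_2$-comitants by construction. Each sign condition in Table 2 concerns a form of even weight and of even degree in the coefficients. So all conditions are invariant under linear changes and time rescaling. Translations do not change $\eta,M,K,L,N,R,\kappa$, which depend only on $F_2$. The other polynomials are treated in Lemma 2 and at the start of Section 5.

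**Lemma 2.**

(a) *The sum of the $I_w(\hat p,\hat q)$ at infinity is $m$, so there are $4-m$ finite singular points, counted with multiplicity. The form $\mu_m$ is translation invariant. It is a constant multiple of $\prod_w(yX_w-xY_w)^{I_w}$, where $w=[X_w:Y_w:0]$.*

(b) *If $p=k+cx+dy$, then*
$$\textstyle\sum\mu_is^i=s^2q_2(x,y)\,\hat q\big(d+ksx,\ -c+ksy,\ -s(cx+dy)\big).\tag{2}$$

(c) *If $K=0$, then $K_1$ is translation invariant. If also $m=3$, then*
$$\textstyle\sum_wj(w)=1-\operatorname{sign}(\mu_3K_1).\tag{3}$$

*Proof.* (a) Let $\ell$ be a linear form. The ternary resultant $\operatorname{Res}(\hat p,\hat q,\ell)$ is $SL_3$-invariant. It equals a nonzero constant times $\prod_{i=1}^4\ell(w_i)$, over the intersection points $w_i$ of the two conics [CLO, Chapters 3–4]. For $\ell=Z-s(xY-yX)$ it is (1). Thus
$$\textstyle\sum\mu_is^i=\text{const}\cdot\prod_{i=1}^4\big(Z_i+s(yX_i-xY_i)\big).$$
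Take the lowest term in $s$. A translation lies in $SL_3$, and fixes $Z$ and the points at infinity.

(b) The resultant of $\alpha X+\beta Y$ with a quadratic form is the value of that form at $(\beta,-\alpha)$. Apply this to both factors of $\hat p=Z(cX+dY+kZ)$.

(c) Here $p_2$ and $q_2$ are proportional. Replacing $(p,q)$ by a linear combination of determinant one changes neither the $\mu_i$, nor $K_1$, nor the Jacobian. So we may take $p=k+cx+dy$. Then $K_1=p_1q_2$ is translation invariant.

If $m=3$, move the only finite singular point to the origin. Formula (2) gives $\mu_3=-q_1(d,-c)K_1$, and $-q_1(d,-c)$ is the Jacobian at that point. Hence $\delta=\operatorname{sign}(\mu_3K_1)$. ∎

## 4. Systems with only elementary points at infinity

Every zero of $F_2$ in the projective line is a root of $C_2$. In this section $F_2$ vanishes at no multiple root. Bold numbers refer to Table 1.

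### 4.1. $F_2$ has no real zero

All real points fall under (T2b), and $\delta$ is the degree of $F_2$ on the unit circle.

If $\mu_0\ge0$, then $K$ has a real zero. Some nontrivial combination of $p_2,q_2$ has zero gradient there, so it is a multiple of a square. Thus $F_2$ takes values in a closed half-plane, and $\delta=0$.

If $\mu_0<0$, then $K$ is definite and $F_2/|F_2|$ is a covering of the circle. As $F_2$ is even and quadratic, $\delta=2\operatorname{sign}K$.

Suppose $\eta>0$. Then $m=0$ and the three indices are $\pm1$. For definite $K$, the sign of $\kappa$ is opposite to that of $K$, because $M$ is negative definite. So the index sum is $1$ if $\mu_0>0$ (**5**), $3$ if $\mu_0<0<\kappa$ (**1**), and $-1$ if $\mu_0,\kappa<0$ (**7**).

Otherwise exactly one real root has odd multiplicity, and a double root has index $0$. The odd root therefore has index $1-\delta$. It is a node if $\mu_0\ge0$ (**18**, **30**) and a saddle if $\mu_0<0$ (**22**, **34**).

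Here $\mu_0=0$ means that $p_2,q_2$ share two conjugate roots. In that case $\eta<0$, $K=\kappa=0$, and each of these roots has $n=m/2$.

### 4.2. $F_2$ has a real zero

Put the zero at $w=[0:1:0]$, so that $x$ divides $p_2$ and $q_2$. As $w$ is a simple root, $p_2/x$ is independent of $x$ as a linear form. Take it as the new $y$ and translate:
$$p=xy+k,\qquad q=ax^2+bxy+ex+fy+l.$$
Then $\eta=b^2+4a$, $K=-2ax^2$ and $\kappa=64a$.

At $w$ we have $\lambda=1$. On the curve $V=0$ we have $v=-kz^2+O(z^2W)$. So $\gamma z^n$ is the leading term of
$$\hat q(-kz^2,1,z)=fz+(l-bk)z^2-ekz^3+ak^2z^4.\tag{4}$$
The other points are the directions $y=vx$ with $a+bv-v^2=0$. At these, $\lambda=b-2v$ and $W=v$.

**Case $a\ne0$.** Now $w$ is the only zero of $F_2$, so $m=n$. At $(x,y)=(1,0)$ we have $\hat p=Y(X+ks^2Y)$ in (1), so the resultant is $a\,\hat q(-ks^2,1,s)$. Hence
$$\mu_m=a\gamma\,x^m,$$
which is positive if $m=4$. By (T2a), $w$ is $\mathsf o_m$ for odd $m$. For even $m$ it is $\mathsf n_m$ if $\kappa\mu_m<0$, and $\mathsf s_m$ if $\kappa\mu_m>0$.

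The other two roots have product $-a$. If $\eta>0$, they are two nodes for $\kappa>0$, and a node and a saddle for $\kappa<0$. If $\eta\le0$, then $\kappa<0$, and they are non-real or form a point $(2,0,0)$. This gives all rows of blocks A, B and C with $m>0$ and $\kappa\ne0$.

**Case $a=0$.** Here $b\ne0$, since otherwise $F_2$ vanishes at a double root. Scale $x$ so that $b=1$, and put $h=l-k$. Then $\eta>0$, the direction $y=x$ is a node, and
$$q-p=ex+fy+h,\qquad L=8xy,\qquad K_1=-xy(ex+fy).$$
Formula (2), applied to $(p-q,p)$, gives
$$\textstyle\sum\mu_is^i=s^2xy\big[(f+hsx)(-e+hsy)+ks^2(ex+fy)^2\big].$$
At $w'=[1:0:0]$ we have $\lambda=1$, and $(1-v)W=-z(e+fv+hz)$ on $V=0$.

If $K_1=0$, then $e=f=0$. Both $w$ and $w'$ have $n=2$, with $\gamma=h$ and $\gamma=-h$ respectively. One is a node and the other a saddle (**5**).

If $K_1\ne0$, exchange $x$ and $y$ if necessary so that $e\ne0$. Then $w'$ is $\mathsf o_1$, with its word HH in the direction $(-e,0)$. By (4), at $w$ we have $\gamma=f,\ h,\ -ek$ for $m=2,3,4$ respectively.

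For $m=3$, the point $w$ is a node (**2**) or a saddle (**6**), and (3) decides which.

For $m=2,4$, it is a saddle-node with HH in the direction $(0,\gamma)$. The node separates the two words HH exactly when $-e\gamma>0$. Since $\mu_2L=-8ef\,x^2y^2$, and $\mu_4L=8ke^2x^4y^2$ when $m=4$, this says $\mu_mL>0$. So $\mu_mL>0$ gives **4** and $\mu_mL<0$ gives **3**.

## 5. Systems with a non-elementary point at infinity

Now $F_2$ vanishes at a multiple root of $C_2$. Put it at $w=[0:1:0]$. The system is then affine in $y$:
$$x'=A(x)+dy,\qquad y'=B(x)+\beta(x)y,\tag{5}$$
$$A=k+cx+gx^2,\qquad B=l+ex+ax^2,\qquad \beta=f+bx.$$
Here $C_2=x^2((g-b)y-ax)$. Call the two points of the disc over $w$ the *top* and the *bottom*. **In this section their ends and words are listed from left to right.** To form the portrait, reverse the top word.

A linear change leaves two cases.

- **Double case: $a=0$, $b=g-1$.** At both top and bottom, the equatorial ends have signs $+$ on the left and $-$ on the right. The *side point* $[1:0:0]$ has $\lambda=-1$ and $W=g+cz+dvz+kz^2$. It is $\mathsf n$ for $g>0$ and $\mathsf s$ for $g<0$.
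- **Triple case: $a=-1$, $b=g\in\{0,1\}$.** The equatorial ends are both $-$ at the top and both $+$ at the bottom.

The definitions give $\eta=\kappa=0$, $\kappa_1=-32(g-b)^2d$, and
$$M=-8(g-b)^2x^2,\qquad K=2gbx^2,\qquad H=-b^2x^2,$$
$$L=8g(g-b)x^2,\qquad N=b(2g-b)x^2,\qquad R=8g(g+b)x^2.$$
For $d=0$ we have $C_1=(c-f)xy-ex^2$, $D_1=c+f$, $D_2=(2g+b)x$, and
$$J_1=-k(2g+b),\qquad \partial_yJ_2=-2k(g-b)x,\qquad J_3=(c-f)^2.$$
It follows that
$$\kappa_2=k(2g+b),\qquad K_2=48\big(2(g-b)^2+gb\big)(c^2-4gk)x^2.$$
So for $g\ne0$, we have $K_2<0$ exactly when $A$ has no real root.

In the triple case with $d=0$, also $J_4=-3g(c-f)x$ and $K_1=gxC_1-cx^3$. Substitution gives
$$K_3=\begin{cases}6f(2c-f)x^6,& g=0,\\ 6x^5\big[A(-f)(y-2x)-B(-f)x\big],& g=1.\end{cases}\tag{6}$$

Translations preserve the form (5), so these formulas prove the remaining invariance statements. The numbers $d$ and, for $d=0$, $c^2-4gk$ are unchanged. We use $\kappa_2$ only when $x'=k$ is constant. We use $K_3$ only when $g=0$, where $c$ and $f$ are unchanged, or when $A$ vanishes at the root of $\beta$, where the value of $B$ at that root is unchanged.

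### 5.1. The case $d=0$: a sign rule

The *walls* are the lines $x=r$ with $A(r)=0$, together with the left and right halves of the equator. They cut the plane into invariant strips. In each strip $x$ moves monotonically from an *entry* wall to an *exit* wall.

Each wall has one end at the top and one at the bottom. For the wall $x=r$, both signs are $\operatorname{sign}\beta(r)$ if $\beta(r)\ne0$. If $\beta(r)=0$, then $B(r)\ne0$ by coprimality. The sign is then $\operatorname{sign}B(r)$ at the top and the opposite at the bottom.

Call the following walls *exceptional*:

- the wall at a double root $r$, if $\beta(r)=0$ and $R<0$;
- in the triple case with $g=0$, both equatorial walls if $c\ne0$ and $f/c>2$, and the one approached as $ft\to+\infty$ if $c=0\ne f$.

**Lemma 3.** *At the top or bottom, a strip contributes H if its entry and exit walls have signs $(+,-)$, E if they have signs $(-,+)$, and P if the signs are equal. There is one amendment. An exceptional entry wall of sign $+$, or exceptional exit wall of sign $-$, contributes an H next to itself and then counts with the opposite sign.*

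*Proof.* By symmetry, consider the top and the exit wall. If this wall is equatorial, replace $(x,y,dt)$ by $(1/|x|,\,y/|x|,\,|x|\,dt)$. On the right, the new system is
$$\dot z=-z(g+cz+kz^2),\qquad \dot v=a+ez+lz^2+\big(b-g+(f-c)z-kz^2\big)v,$$
and the left is symmetric. It has the same shape, with the wall at $z=0$. So assume that $x(t)\to r$ as $t\to+\infty$. The orbits of the strip are
$$y=\Phi(t)\big(y_0+I(t)\big),\qquad \Phi=\exp\int_0^t\beta,\qquad I=\int_0^tB/\Phi.$$
We determine which of them tend to $+\infty$.

- If $\beta(r)<0$, all are bounded.
- If $\beta(r)>0$, exactly those with $y_0>-I(\infty)$ do.
- If $\beta(r)=0$, then $y'$ is eventually close to $B(r)\ne0$ on any bounded range of $y$. So every solution tends to $\pm\infty$, with the eventual sign of $y_0+I(t)$. The condition is therefore $y_0>-I(\infty)$ if $B(r)>0$, and $y_0\ge-I(\infty)$ if $B(r)<0$.

Near the top, a larger $y_0$ gives an end farther from the wall. So an exit wall of sign $+$ is followed by an open interval of $+$ ends. An exit wall of sign $-$ is followed by none, unless $\beta(r)=0$ and $I$ converges. In that event it is followed by an H and then a half-open interval of $+$ ends.

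The entry wall behaves in the same way, with signs reversed. Intervals at both walls give E, at neither wall H, and at exactly one wall P.

It remains to see when $\beta(r)=0$ and $I$ converges. At a simple root, $\beta(x(t))$ decays exponentially, so $I$ diverges. At a finite double root, $x-r=-1/(gt)$ after a time shift, and $\Phi$ is proportional to $|t|^{-b/g}$. Then $I$ converges exactly when $b/g<-1$, that is, $R<0$.

The only other possibility is an equatorial wall with $b=g=0$. The change of variables preserves $I$, so convergence means that of $\int x^2e^{-ft}dt$ with $x'=k+cx$. These are exactly the exceptional walls. ∎

**Suppose $g\ne0$.** Then $I_w=m$. Let $r_1,r_2$ be the roots of $A$. At $(x,y)=(1,0)$, the resultant (1) is
$$g^2s^2\big(\beta(r_1)+sB(r_1)\big)\big(\beta(r_2)+sB(r_2)\big).$$
There are thus three possibilities.

- $m=2$, and $\mu_2=g^2\beta(r_1)\beta(r_2)x^2$. Each finite wall has the same sign at top and bottom.
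- $m=3$. The roots are real and distinct, and exactly one of their walls has different signs at top and bottom.
- $m=4$, and $\mu_4=g^2B(r_1)B(r_2)x^4$. Each finite wall has different signs at top and bottom. Either $\beta\equiv0$ and $K=0$, or $K\ne0$, $r_1=r_2$ and $\mu_4>0$.

For real roots $r_1\le r_2$, let $(\sigma_1,\sigma_2)$ be the signs of their walls. If no wall is exceptional, Lemma 3 gives these words.

| | no real root | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|---|
| double, $g>0$ | H | PH | HP | E | HHH |
| double, $g<0$ | E | E | E | PHP | |
| triple, top | P | EH | P | | PHH |
| triple, bottom | P | P | HE | | HHP |

The blank entries do not occur: if $b\ne0$ and $\sigma_1\ne\sigma_2$, then $\sigma_2=\operatorname{sign}b$.

In the *double case* we read off the following.

- $m=2$, $\mu_2>0$. The roots are non-real or $\sigma_1=\sigma_2$. For $g>0$ this gives **8** or **19** respectively. For $g<0$ it gives **17**.
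- $m=2$, $\mu_2<0$. The signs differ. We get **10** for $0<g<1$, **27** for $g>1$, and **29** for $g<0$.
- $m=3$. The signs agree at exactly one of top and bottom. The same three ranges of $g$ give **14**, **25** and **26**.
- $m=4$, $K=0$. Here $g=1$. We get **24** if $\mu_4<0$. If $\mu_4>0$, we get **8** for non-real roots and **18** for real roots.
- $m=4$, $K\ne0$. We get **17** if $g<0$, and **18** if $g>0$ and $R\ge0$. If $R<0$, then $0<g<\frac12$ and the wall is exceptional. Both words become PHP (**28**).

In the *triple case*, $m=2$ gives **40** if $\mu_2<0$. If $\mu_2>0$, it gives **30** for non-real roots and **32** for real roots. For $m\ge3$, the number $r=-f$ is a root of $A$, and $K_3=-6B(r)x^6$ by (6). The pairs (top, bottom) are as follows.

- $m=3$, $B(r)>0$: (EH, HHP) if $r=r_1$, and (PHH, HE) if $r=r_2$. Both are **39**.
- $m=3$, $B(r)<0$: (PHH, P) or (P, HHP). Both are **37**.
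- $m=4$: (EH, HE) if $B(r)>0$, which is **36**, and (P, P) if $B(r)<0$, which is **30**.

**Suppose $g=0$.** If $c\ne0$, let $r$ be the root of $A$. Counting finite singular points gives $m=3$ if $c\ne0$ and $\beta(r)\ne0$, and $m=4$ otherwise. When $m=3$, the sign of $\mu_3K_1$ follows from (3).

In the *double case*, $K_1=-cx^2y$. The side point has $W=z^2A(1/z)$. By (T2a), its word is P on a side where $A>0$ near infinity, and HH where $A<0$. It has $n=1$ if $c\ne0$, and $n=2$ if $c=0$.

- Let $c\ne0$. Using $(x,t)\mapsto(-x,-t)$, assume $c>0$. The left word is HH and the right word is P. By Lemma 3, the word at top or bottom is PH if the wall $x=r$ has sign $+$ there, and E otherwise. So $\beta(r)>0$, $\beta(r)<0$ and $\beta(r)=0$ give **21**, **12** and **15**.
- Let $c=0$, so that $\kappa_2=-k$. There is one strip. It gives H twice if $k>0$ (**8**), and E twice if $k<0$ (**17**).

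In the *triple case*, the map $(y,t)\mapsto(-y,-t)$ changes the signs of $c$ and $f$.

- Let $c\ne0$, and assume $c>0$ and $r=0$. Without exceptional walls, the top is HH or P, and the bottom is P or EE, according as the wall $x=0$ has sign $+$ or $-$ there. So $f<0$ gives **33**, and $0<f\le2c$ gives **31**. For $f>2c$, both equatorial walls are exceptional and the top becomes HPH (**38**). By (6), the last two cases have $K_3\ge0$ and $K_3<0$ respectively.
- Keep $c>0$ and $r=0$, and let $f=0$. Then $K_3=0$, and (2) gives $\mu_4=-c^2lx^4$. We get (HH, EE) if $l>0$, which is **35**, and **30** if $l<0$.
- Let $c=0$. Then $\mu_4=k^2x^4>0$ and $K_3=-6f^2x^6$. If $f=0$ we get **30**. Otherwise assume $f>0$. The exit wall is exceptional, so the top has one E and one H, and the bottom is P (**32**).

### 5.2. The case $d\ne0$: one substitution

Rescale $x,y,t$ so that $d=1$, keeping the normalizations above. At $w$ the linear parts of $\hat p$ and $\hat q$ are $z$ and $bv+fz$. So $I_w=1$ exactly when $b\ne0$, and $m=1$ exactly when $gb\ne0$.

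Put $z=1/x$, $u=y/x^2$ and $d\tau=x\,dt$. With $U=g+u+cz+kz^2$, the system becomes
$$\dot u=az+ez^2+lz^3+(b+fz)u-2uU,\qquad \dot z=-zU.$$
Its singular points on $z=0$ are as follows.

| Point | $u$ | Eigenvalue along $z=0$ | Other eigenvalue |
|---|---|---|---|
| $\Omega_0$ | $0$ | $b-2g$ | $-g$ |
| $\Omega_1$ | $b/2-g$ | $2g-b$ | $-b/2$ |

*Every non-equatorial end at the top or bottom converges to $\Omega_0$ or $\Omega_1$.* Indeed, for large $|y|$ the flow crosses each half of $x=0$ in one direction only. So $x$ eventually has constant sign along the end. If $u_0$ is not a singular value, the flow crosses $u=u_0$ in one direction only for small $|z|$. So $u$ has a limit in $[-\infty,\infty]$.

An infinite limit would give $1+x^2=o(y)$, hence $x'\sim y$ and $dy/dx=O(1+|x|)$. Then $y=O(1+x^2)$, a contradiction. So the limit is finite, $z\to0$, and the limit point is singular.

Conversely, an orbit with $z\ne0$ converging to $\Omega_i$ tends to the top or bottom exactly when $y/x=u/z\to\pm\infty$. At $\Omega_0$, this means that it is tangent to $z=0$. It tends to the top if $u>0$ and to the bottom if $u<0$. An orbit converging as $\tau\to+\infty$ has sign $+$ on the right ($z>0$) and $-$ on the left. For $\tau\to-\infty$ the signs are reversed. On each side, ends with larger $|u|$ lie farther from the equator.

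**Double case, $g>-1$.** At $\Omega_0$, the line $z=0$ is the strong manifold of a node or semi-hyperbolic point, or the stable manifold of a saddle. No other orbit is tangent to it. As $\Omega_1$ has $u<0$, the top word is H.

At $\Omega_1$ we have $\lambda=g+1>0$. By (T2a), each half of $\Omega_1$ is of one of two kinds:

- nodal, giving an open interval of ends with the sign of the nearer equatorial end;
- of saddle type, giving one end with the opposite sign.

So the bottom word is E if both halves are nodal, PH or HP if one is, and HHH if neither is. Both are nodal for $g<1$, and neither is for $g>1$. This gives **23** for $g>1$, **9** for $0<g<1$, and **16** for $-1<g<0$.

For $g=0$, the side point has $n=m-1$. It is a saddle-node for even $m$ (**11**). For $m=3$ it is a node (**9**) or a saddle (**16**), as decided by (3).

For $g=1$, the three possible bottom words give **9**, **13** and **23**, with index sums $2$, $1$ and $0$. Since $\delta\equiv m\pmod 2$, even $m$ gives **13**. For $m=3$, formula (3) decides between **9** and **23**.

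**Double case, $g=-1$.** Now $\Omega_0=\Omega_1$ is a saddle-node with centre manifold $z=0$, on which $\dot u=-2u^2$. On each side, the orbits tangent to $z=0$ form an open interval with $u<0$, and converge as $\tau\to-\infty$. The words are again H and E (**16**).

**Double case, $g<-1$.** For $g<0$ this is the condition $N>0$. Now $\Omega_0$ is a repelling node with weak direction $z=0$. It gives an open interval of ends on each side, at both top and bottom. The saddle $\Omega_1$ has $u>0$, and adds one innermost end on each side of the top. All these ends converge as $\tau\to-\infty$. So the top is PHP and the bottom is E (**26**).

**Triple case, $g=1$.** Here $m=1$. The node $\Omega_0$ has linear part $\dot u=-u-z$, $\dot z=-z$, so $u/z\to-\infty$ along its orbits. It gives an interval of $-$ ends at the top left and an interval of $+$ ends at the bottom right. The saddle $\Omega_1$ gives one end on each side of the bottom, of sign $-$ on the left and $+$ on the right. So the top is P. The signs at the bottom are $+,-,+,\dots,+$, with word HHP (**37**).

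**Triple case, $g=0$.** By (2), $m=2$ and $\mu_2=x^2>0$. Along a $+$ end at the top, $x'\sim y$ would be positive and $dy/dx=(B+fy)/x'$ would be bounded above. Then $y=O(1+|x|)$, which is impossible. So all ends at the top are $-$. By the symmetry $(y,t)\mapsto(-y,-t)$, all ends at the bottom are $+$ (**30**).

## 6. Proof of the theorem

Sections 4 and 5 cover every system. They show that it satisfies the conditions of an entry of Table 2, and has the portrait and multiplicities of that entry. The indices follow from (T3). Invariance of the conditions was proved in Sections 3 and 5, so this holds in the original coordinates. The conditions of different entries exclude one another. Hence they are sufficient as well as necessary.

It remains to check that every entry occurs.

- In §4.1, the fields $(x^2,y^2)$, $(x^2-y^2,-2xy)$ and $(x^2+2xy,\,2xy+y^2)$ give **5**, **1** and **7**. If there are at most two real points, add $\ell\cdot(x,y)$ to $F_2$, with $\ell$ a linear form. This keeps $C_2$ and prescribes $W$ at those points, so both the node and the saddle occur. The fields $(x,x^2+y^2)$ and $(1,x^2+y^2)$ give the entries with non-real common zeros.
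- In §4.2, the coefficients of the normal form are free. Each of the first three terms of (4) can be the leading one, with either sign. So can the last when $a\ne0$.
- In §5.1, the roots of $A$, the constant $f$ and the values of $B$ at the roots can be chosen freely.
- In §5.2, $g$ is free in the double case. For $g=0$ or $1$, the finite singular points correspond to the roots of $G=B-\beta A$, which is an arbitrary nonzero polynomial of degree at most two. The Jacobian there is $-G'$. So $m=2,3,4$ and both signs in (3) occur.

This proves B.

The portraits in Table 2 are exactly those of Table 1. By Lemma 1 they are the equivalence classes near infinity. Table 1 shows that $\mathcal J$ takes forty different values on them. Since $\mathcal J$ is read from the portrait, it is a topological invariant, and hence an affine one. This proves A. ∎
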